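\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\plug}{\mathbin{::}}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Int}[1]{\lVert #1\rVert}
\newcommand{\inj}{\operatorname{in}}
\newcommand{\open}{\operatorname{open}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\LL}{\mathrm{LL}^2}

\title{Interaction Graphs: The Observational Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

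\begin{abstract}
Seiller's quantitative geometry of interaction interprets a polarised calculus for second-order linear logic. He asked whether observational equivalence is compatible with its exponentials. We show that it is not, and construct other additives and exponentials for which it is. The resulting models interpret all of second-order linear logic by winning graphs, without polarity constraints, and every step of cut-elimination preserves observational equivalence. We then compute the quotient. For every complete commutative semiring and every pole, an instance of the construction collapses, at all second-order formulas, onto a model of weighted relations with orthogonality. In particular, probabilistic coherence spaces and weighted relational models, exponentials included, are recovered from the measurement of cycles in graphs.
\end{abstract}

\section{Introduction}

This paper is about what remains of a dynamic model of linear logic once proofs that pass the same tests are identified. We construct interaction graphs models in which this quotient is a denotational model of the whole logic, and we determine that model.

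\paragraph{Geometry of Interaction.}
Geometry of interaction represents cut-elimination by an operation on paths, called execution \cite{goi1}. The representation is exact for the multiplicative connectives. It extends to the other connectives \cite{goi3,laurent}, but a proof and its normal form then need not have the same interpretation. A natural remedy is to compare interpretations only through their interactions with tests.

\paragraph{Quantitative Semantics.}
Weighted relational models \cite{lmmp} and probabilistic coherence spaces \cite{de} interpret proofs by matrices, and are invariant under cut-elimination. Game models have been related to relational and weighted relational models by forgetting the order of moves \cite{timeless,cp}. For interaction graphs, Seiller defined a functor to weighted relations that preserves the interpretation of multiplicative proofs \cite{fock}.

\paragraph{Interaction Graphs.}
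In Seiller's framework \cite{additives,graphings,exponentials}, a test returns a number obtained by measuring cycles. The closest earlier result is the main theorem of \cite{full}. It interprets the proofs of a calculus $\mathrm{LL}_{\mathrm{pol}}$ by winning graphings with continuous sets of states, called dialects. It has three limitations.

First, the grammar of $\mathrm{LL}_{\mathrm{pol}}$ excludes formulas such as $\oc\wn X$, $X\oplus 1$ and $X\otimes\bot$. Second, invariance under cut-elimination is not obtained, even up to observational equivalence $\cong$. The missing implication, from $a\cong b$ to $\oc a\cong\oc b$, is left as an open question. Third, the description of the model as a dynamic form of weighted relations is not backed by a theorem covering the exponentials. Later work extends the framework to sub-Markov kernels \cite{zeta} and relates it to implicative algebras \cite{lps}. To our knowledge it does not settle these points.

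\paragraph{Contributions.}
Let $\LL$ be the usual one-sided sequent calculus of second-order linear logic, with all four units.
\begin{enumerate}
\item For every monoid of weights and every measurement, we interpret the proofs of $\LL$ by winning graphs (Theorem~\ref{sound}). Observational equivalence is a congruence and is preserved by all cut-elimination steps (Theorems~\ref{congruence} and~\ref{invariance}). Once a null weight is adjoined, the quotient is a Seely category (Theorem~\ref{seely}).
\item We identify the quotient (Theorem~\ref{collapse}). When the quantifiers range over a class of types that we call regular, it is a static model built on weighted relations. This holds at every formula of $\LL$, for every complete commutative semiring and every pole. For suitable parameters, two propositional proofs are equivalent exactly when they are equal in probabilistic coherence spaces, or in any prescribed weighted relational model (Corollary~\ref{pcoh}).
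\item The open question has a negative answer for the exponentials of \cite{full}, even with the balanced tests suggested there (Proposition~\ref{counter}). Moreover, a non-trivial interpretation by single graphs with the standard multiplicative clauses cannot be invariant up to equality (Proposition~\ref{noexact}).
\end{enumerate}

Several ingredients are borrowed. Execution, wagers and slices come from \cite{additives}, and types are defined by orthogonality as in \cite{hs}. Exponentials consist of countably many copies, as in \cite{goi1}. Each copy has type $A\with 1$, as in the formula of Melli\`es, Tabareau and Tasson \cite{mtt}. Uniformity is imposed through partial equivalences, as in \cite{ajm,bder} and in Girard's bihaviours \cite{locus}. Our additives adapt the encodings used in realisability models of intuitionistic linear logic \cite{hoshino}. We use them to suspend the cycles of a copy until a dereliction opens it. Unused copies then contribute nothing to the measurement, which removes the divergence that led \cite{full} to continuous dialects.

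\paragraph{Outline of the paper.}
Section~\ref{s:ig} sets up graphs and types. Sections~\ref{s:model} and~\ref{s:exp} define the connectives, and Section~\ref{s:rules} treats the rules. Section~\ref{s:proofs} proves soundness and invariance. Section~\ref{s:quant} computes the quotient.

\section{Interaction Graphs}\label{s:ig}

\subsection{Graphs and Execution}

Fix a monoid $\Omega$ of weights. A \emph{wager} is a countable multiset of weights, each taken modulo the equivalence generated by $uv\sim vu$. It records the cycles that have already been closed. A \emph{graph} $F$ consists of a countable set $V^F$ of vertices, called its \emph{support}, a countable family of directed edges weighted in $\Omega$, and a wager $W^F$. The names of edges are irrelevant. We write $\varnothing$ for a graph with no edges and empty wager, on whichever support is required.

A path in the union of two graphs is \emph{alternating} if consecutive edges come from different graphs. A \emph{circuit} is a periodic bi-infinite alternating path, up to shift. Its weight is the product of the weights along a least period.

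\begin{definition}[Execution]
The graph $F\plug G$ has support $V^F\mathbin{\triangle}V^G$. Its edges are the alternating paths with both ends in that set, weighted by products. Its wager is the sum of $W^F$, $W^G$ and the multiset of weights of the circuits between $F$ and $G$. When the supports are disjoint, this is the union of the two graphs, written $F\otimes G$.
\end{definition}

The next lemma combines the associativity and trefoil properties of \cite{additives}.

\begin{lemma}\label{assoc}
If $V^F\cap V^G\cap V^H$ is empty, then $(F\plug G)\plug H=F\plug(G\plug H)$.
\end{lemma}

\begin{proof}
Consider paths in the three graphs whose consecutive edges come from different graphs. Suppose that each end of such a path lies in exactly one support. Its maximal segments without edges of $H$ are then edges of $F\plug G$. This decomposition is a weight-preserving bijection with the edges of $(F\plug G)\plug H$. A periodic path either avoids $H$ and is a circuit between $F$ and $G$, or decomposes in the same way into a circuit between $F\plug G$ and $H$. Thus the edges and the wager of $(F\plug G)\plug H$ have descriptions symmetric in the three graphs.
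\end{proof}

Given a bijection $\theta$ between disjoint sets, its \emph{link} has the edges $v\to\theta v$ and $\theta v\to v$, of weight $1$. Execution with a link renames vertices. Such renamings will usually be left implicit.

\subsection{Projects}

Fix a commutative semiring $R$ that is \emph{complete}: all countable sums exist and satisfy the usual associativity, commutativity and distributivity laws. Fix also
\begin{itemize}
\item a \emph{measurement} $\mu$ from wagers to $R$, with $\mu(\emptyset)=1$ and $\mu(W+W')=\mu(W)\mu(W')$;
\item a \emph{pole}, which is a partial equivalence relation $\approx$ on $R$.
\end{itemize}

A \emph{project} is a countable formal sum $a=\sum_i\alpha_iA_i$ of graphs with a common support, where $\alpha_i\in R$. The $A_i$ are its \emph{slices}. A graph is a project with one slice, of coefficient $1$. Execution extends bilinearly. For projects with equal supports, put
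\[
\Big\langle\sum_i\alpha_iA_i,\sum_j\beta_jB_j\Big\rangle=\sum_{i,j}\alpha_i\beta_j\,\mu(W^{A_i\plug B_j}).
\]
By Lemma~\ref{assoc} and the multiplicativity of $\mu$, whenever the supports match we have
\begin{equation}\label{adj}
\sca{f\plug a}{b}=\sca{f}{a\plug b},\qquad
\sca{a\otimes b}{a'\otimes b'}=\sca{a}{a'}\sca{b}{b'}.
\end{equation}
Write $a\equiv a'$ if $\sca ab=\sca{a'}b$ for all $b$. By \eqref{adj}, execution respects $\equiv$.

\begin{example}\label{parameters}
We shall use three choices of parameters.

(a) \emph{Seiller's measurement.} Let $m:\Omega\to[0,\infty]$ satisfy $m(uv)=m(vu)$. Let $R$ consist of the expressions $r=r_0+r_1\sigma+r_2\varepsilon+r_3\sigma\varepsilon$, where $r_i\in[0,\infty]$, $\sigma^2=1$ and $\varepsilon^2=0$. A negative real $\lambda$ is represented by $|\lambda|\sigma$. Put $o(r)=r_2-r_3$ when both terms are finite. Let $r\approx r'$ mean that $o(r)$ and $o(r')$ are defined, equal and non-zero, and set
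\[
\mu(W)=1+\varepsilon\sum_{w\in W}m(w).
\]
A project $(s,A)$ of \cite{additives}, with real wager $s$, becomes $A+s\varepsilon\varnothing$. Then $o\sca{\cdot}{\cdot}$ is the measurement of that paper, whenever its terms are finite.

(b) \emph{Probabilities.} Take $\Omega=[0,1]$, $R=[0,\infty]$ and $\mu(W)=\prod W$. The pole is equality on $[0,1]$.

(c) \emph{Arbitrary coefficients.} Take any $R$, with $\Omega=(R,\cdot)$. Let $\mu(W)=\prod W$ if all but finitely many factors are $1$, and $\mu(W)=0$ otherwise. The pole is equality on $R$.
\end{example}

A \emph{null weight} is an idempotent $z\in\Omega$ with $\mu(\{z\})=0$. In (b) and (c), $0$ is such a weight. One can always be obtained by adjoining an absorbing element to $\Omega$ and letting $\mu$ vanish on the wagers that contain it.

\subsection{Conducts}

Let $\mathcal E$ be a relation between projects with a given support. All the relations we use are symmetric, and contain $(a,a)$ whenever they contain $(a,a')$. Put
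\[
\mathcal E^\perp=\{(b,b')\mid \sca ab\approx\sca{a'}{b'}\text{ for all }(a,a')\in\mathcal E\}.
\]
This relation is symmetric. It is also transitive: if it contains $(b,b')$ and $(b',b'')$, then $\sca ab\approx\sca a{b'}\approx\sca{a'}{b''}$. As usual, $\mathcal E\subseteq\mathcal E^{\perp\perp}$ and $\mathcal E^{\perp\perp\perp}=\mathcal E^\perp$.

\begin{definition}[Conduct]
A \emph{conduct} is a relation $\A=\mathcal E^{\perp\perp}$, said to be \emph{generated} by $\mathcal E$. We write $a\cong_\A a'$ for $(a,a')\in\A$, and $a\in\A$ for $a\cong_\A a$.
\end{definition}

For $a,a'\in\A$, we have $a\cong_\A a'$ if and only if $\sca ab\approx\sca{a'}b$ for all $b\in\A^\perp$. So $\cong_\A$ is observational equivalence. For Seiller's measurement, our definition by relations agrees with his definition by sets.

\begin{proposition}
In Example~\ref{parameters}(a), call $a$ and $b$ orthogonal when $o\sca ab$ is defined and non-zero. Taking domains is a bijection from conducts to biorthogonally closed sets of projects, and it commutes with negation.
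\end{proposition}

\begin{proof}
Let $t$ be orthogonal to all elements of $\A$, and let $a\cong_\A a'$. For every real $\lambda$, the project $a+\lambda a+(-\lambda)a'$ gives the same value of $o$ as $a$ against each element of $\A^\perp$, so it belongs to $\A$. Hence
\[
o\sca at+\lambda\,(o\sca at-o\sca{a'}t)\neq0
\]
for every $\lambda$. This forces $o\sca at=o\sca{a'}t$, so $t\in\A^\perp$. The domain of $\A^\perp$ is therefore the orthogonal of the domain of $\A$, and the two domains determine $\A$. Conversely, a closed set and its orthogonal, each equipped with observational equivalence, are each other's orthogonal as relations.
\end{proof}

Let $\Gamma=\A_1,\dots,\A_n$ be conducts with disjoint supports. A \emph{test} for $\Gamma$ is a list $\gamma$ with $\gamma_i\in\A_i^\perp$. Tests are compared componentwise. For a project $f$, put
\[
f(\gamma)=f\plug(\gamma_1\otimes\dots\otimes\gamma_n),\qquad
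f[\gamma]=\sca f{\gamma_1\otimes\dots\otimes\gamma_n},
\]
the second notation being used when $\gamma$ covers the support of $f$. The conduct $\vdash\Gamma$ relates $f$ and $f'$ when $f[\gamma]\approx f'[\gamma']$ for all tests $\gamma\cong\gamma'$.

\begin{lemma}[Testing on generators]\label{generators}
\leavevmode
\begin{enumerate}
\item We have $f\cong f'$ in $\vdash\Gamma,\A$ if and only if $f(\gamma)\cong_\A f'(\gamma')$ for all tests $\gamma\cong\gamma'$ for $\Gamma$.
\item If $\mathcal E_i$ generates $\A_i^\perp$, then in the definition of $\vdash\Gamma$ it suffices to take $(\gamma_i,\gamma_i')\in\mathcal E_i$. If both $f$ and $f'$ belong to $\vdash\Gamma$, one may further take $\gamma=\gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{adj} and $\A=\A^{\perp\perp}$. For the second, fix all components but the $i$th, and execute $f$ and $f'$ with them. Whether the $i$th pair ranges over $\mathcal E_i$ or over $\A_i^\perp$, the condition says that the two results are related in $\mathcal E_i^\perp=\A_i$. So the relations can be replaced one at a time. The last assertion follows from $f[\gamma]\approx f'[\gamma]\approx f'[\gamma']$.
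\end{proof}

\section{The model}\label{s:model}

Every formula will have support $\N$. Fix a finite set $T\subset\N$ and four graphs $\tau_1,\tau_\otimes,\tau_\oplus,\tau_{\oc}$ of support $T$, called \emph{tags}. We require them to be \emph{winning}: the wager is empty and the edges form a disjoint union of transpositions. Tags are needed only in Section~\ref{s:quant}, and until then the reader may take $T$ empty. For each connective, a fixed bijection identifies $\N\setminus T$ with the remaining vertices in its definition.

Let $\one$ be $\tau_1$ padded with isolated vertices, and put $a\boxtimes b=\tau_\otimes\otimes a\otimes b$. The conduct $\mathbf 1$ is generated by $(\one,\one)$, and $\mathbf 0$ by the empty relation. The conduct $\A\otimes\B$ is generated by the pairs $(a\boxtimes b,a'\boxtimes b')$ with $a\cong_\A a'$ and $b\cong_\B b'$.

The additives use a set $K=\{k^0,k^1,k^2\mid k\in\N\}$ of control vertices. Given supports $V_1$ and $V_2$, the \emph{switch} $S_i$, for $i=1,2$, has support $K+V_{3-i}$. It links $k^0$ with $k^i$ for every $k$, and has no other edges. For $a$ of support $V_i$, put $\inj_i a=\tau_\oplus\otimes S_i\otimes a$. The conduct $\A_1\oplus\A_2$ is generated by the pairs $(\inj_ia,\inj_ia')$ with $a\cong_{\A_i}a'$ and $i=1,2$. The connectives $\bot,\top,\parr,\with$ are defined by duality.

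To pair two graphs, we disconnect both from their context and let the switch reconnect one of them. Let $F_i$ have support $Y+V_i$. Choose an injection $j$ into $\N$ of the disjoint union of $Y$ and of the occurrences in the two wagers. The graph $F_1\with F_2$ has support $Y+K+V_1+V_2$, empty wager, and the following edges:
\begin{itemize}
\item the link between $y$ and $(jy)^0$, for each $y\in Y$;
\item the edges of $F_i$, with each $y\in Y$ renamed $(jy)^i$;
\item an edge $(jw)^i\to(jw)^0$ of weight $w$, for each occurrence $w$ in $W^{F_i}$.
\end{itemize}
The injection and the representatives of the weights are fixed once for each pair of graphs.

\begin{lemma}[Switching]\label{switch}
$(F_1\with F_2)\plug S_i=F_i$, including the wager.
\end{lemma}

\begin{proof}
Take $i=1$. The vertices $k^2$ and those of $V_2$ lie in the cut and meet no edge of $S_1$. So the edges coming from $F_2$ or its wager are never used. An edge $(jw)^1\to(jw)^0$ can only be preceded and followed by the switch edge $(jw)^0\to(jw)^1$. It therefore gives one circuit, of weight $w$, and no edge of the result.

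An edge of $F_1$ starting at $(jy)^1$ must be preceded by $y\to(jy)^0\to(jy)^1$, and the path starts at $y$. The symmetric statement holds at its target. Conversely, a path starting with $y\to(jy)^0$ must continue to $(jy)^1$ and then take an edge of $F_1$. So the edges of the result correspond exactly to those of $F_1$, and there is no other circuit.
\end{proof}

A \emph{pairing} of projects $f_1,f_2$ is a project $h$ with $h\plug S_i\equiv f_i$ for $i=1,2$. Two graphs have the pairing $F_1\with F_2$. If there is a null weight $z$, arbitrary projects have one too. Let $Z$ denote an edgeless graph with wager $\{z\}$. For $f=\sum_l\alpha_lF_l$, put
\[
f^{(1)}=\sum_l\alpha_l(F_l\with Z),\qquad f^{(2)}=\sum_l\alpha_l(Z\with F_l).
\]
Then $f^{(i)}\plug S_i=f$ and $f^{(i)}\plug S_{3-i}\equiv0$, so $f_1^{(1)}+f_2^{(2)}$ is a pairing.

\section{The Exponentials}\label{s:exp}

\subsection{Perennisation Does Not Respect Equivalence}

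This subsection alone takes place in the model of \cite{full}. There, graphings act on $\mathbb R\times[0,1]^\N$ and have dialect $[0,1]$. A balanced project has wager $0$ and consists of a graphing or a uniform average of graphings. Its perennisation $\oc a$ adds an unused factor $[0,1]$ to the dialect, and moves both factors into $[0,1]^\N$ by a measure-preserving bijection. The conduct $\oc\A$ is generated by the perennisations of the balanced elements of $\A$.

We use the following properties of the measurement $\sem{\cdot,\cdot}$ of graphings \cite{graphings}. It is a sum of non-negative contributions of circuits. It is unchanged by splitting an edge along a partition of its source, by a measure-preserving change of coordinates, and by adding an unused probability factor. Two identity edges of weights $w$ and $1$ contribute $m(w)$ times the measure of the intersection of their sources.

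\begin{proposition}\label{counter}
Suppose that $0<m(w)<\infty$ for some weight $w$. In the model of \cite{full}, there are a conduct $\A$ and balanced projects $a_1\cong_\A a_2$ such that a balanced element of $(\oc\A)^\perp$ distinguishes $\oc a_1$ from $\oc a_2$.
\end{proposition}

\begin{proof}
Let $V=[0,1]\times[0,1]^\N$, and let $C$ consist of one identity edge of weight $1$ on $V$. Let $\A$ be the orthogonal of the projects $(0,C+\lambda\varnothing)$, for $\lambda\in\mathbb R$. It consists of the projects $(0,A)$ with $\sem{A,C}\neq0,\infty$.

Let $a_1$ and $a_2$ have wager $0$ and one identity edge of weight $w$, on $V\times[0,\frac12]$ and $V\times[\frac12,1]$ respectively. Both belong to $\A$. They differ by the renaming $d\mapsto1-d$ of the dialect, so no project distinguishes them. The graphing of $\oc a_i$ is an identity edge of weight $w$ on a set $V_i\subset V$ of measure $\frac12$, and $V_1\cap V_2$ is negligible.

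Let $C_1$ be the restriction of $C$ to $V_1$, and put $t=(0,\frac12C+\frac12C_1)$. For every balanced $(0,A)\in\A$,
\[
0\le\sem{\oc A,C_1}\le\sem{\oc A,C}=\sem{A,C},
\]
and the last number is positive and finite. Hence $t\in(\oc\A)^\perp$. Its measurement is $m(w)/2$ against $\oc a_1$ and $m(w)/4$ against $\oc a_2$.
\end{proof}

\subsection{Cells and Boxes}

The test above inspects the way in which a project has been stored. We shall exclude such tests by putting all ways of storing equivalent projects in one class. The difficulty is to make this notion of storage stable under promotion.

A project is \emph{pointed} if it has a distinguished slice of coefficient $1$, its \emph{base}. The execution of pointed projects is pointed. For pointed $p$, let $p^\omega$ be the tensor product of countably many disjoint copies of $p$, defined as follows. A slice chooses one slice in each copy, almost always the base. Its graph is the union of the chosen graphs, and its coefficient is the product of their coefficients. There are countably many slices. Comparing them gives
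\begin{equation}\label{omega}
p^\omega\plug q^\omega=(p\plug q)^\omega,\qquad
p^\omega\otimes p^\omega=p^\omega,\qquad (p^\omega)^\omega=p^\omega.
\end{equation}
The first execution is copy by copy. The other two equalities use fixed bijections $\N+\N\simeq\N$ and $\N\times\N\simeq\N$ on the indices of the copies.

Take $V_1=\N$ and $V_2=\emptyset$ in the definition of the switches. Write $O=S_1$ for ``open'' and $D=S_2$ for ``discard''.

\begin{definition}[Exponentials]
A \emph{cell} is a pointed project $p$ of support $K+\N$ such that the wager of $P\plug D$ is empty when $P$ is the base, and has measurement $0$ when $P$ is any other slice. Its \emph{content} is $|p|=p\plug O$, and its \emph{box} is $\Box p=\tau_{\oc}\otimes p^\omega$. We set
\[
\oc\A=\{(\Box p,\Box q)\mid p,q\text{ cells},\ |p|\cong_\A|q|\}^{\perp\perp},
\qquad \wn\A=(\oc(\A^\perp))^\perp.
\]
\end{definition}

Let $\open(b_0,\dots,b_{k-1})$ be the project that has $O\otimes b_n$ on the copy $n<k$, and $D$ on every other copy.

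\begin{lemma}[Opening]\label{opening}
For every cell $p$, we have $\sca{p^\omega}{\open(b_0,\dots,b_{k-1})}=\prod_{n<k}\sca{|p|}{b_n}$.
\end{lemma}

\begin{proof}
By \eqref{adj}, the first $k$ copies give the stated product. On the remaining copies, the base yields the empty wager. Every other slice yields a wager with a part of measurement $0$. Their total contribution is thus the factor $1$.
\end{proof}

For graphs and Seiller's measurement, the lemma says that the $k$ individual measurements add up. The infinitely many unopened copies add nothing.

We turn to promotion. Let $f$ have the support of a sequent $\wn A_1,\dots,\wn A_k,B$. Let $f^-$ be its execution with $\tau_{\oc}$ on the tag vertices of each $\wn A_l$. Let $Y$ be the set of the other vertices of these $k$ formulas, and let $D_Y$ consist of $D$ on each of the copies in $Y$. Define the pointed project
\[
f^\flat=
\begin{cases}
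f^-\with D_Y&\text{if $f$ is a graph,}\\
(Z\with D_Y)+(f^-)^{(1)}&\text{otherwise.}
\end{cases}
\]
The second case uses a null weight, and its base is $Z\with D_Y$. The \emph{promotion} of $f$ is $\tau_{\oc}\otimes(f^\flat)^\omega$. In it, the copies belonging to each $\wn A_l$ are reindexed by $\N\times\N\simeq\N$, and the tag vertices of $\wn A_l$ are restored as isolated vertices.

\begin{lemma}[Promotion]\label{promotion}
Let $h$ be the promotion of $f$, and let $\gamma=(\Box p_1,\dots,\Box p_k)$ be a list of boxes. Then $h(\gamma)=\Box q$ for a cell $q$ with $|q|\equiv f(\gamma)$.
\end{lemma}

\begin{proof}
Put $r=p_1^\omega\otimes\dots\otimes p_k^\omega$ and $q=f^\flat\plug r$. By \eqref{omega}, $h(\gamma)=\Box q$. Lemmas~\ref{assoc} and~\ref{switch} give $|q|\equiv f^-\plug r=f(\gamma)$.

A slice of $q$ has the form $H\plug P$, and $(H\plug P)\plug D=(H\plug D)\plug P$. If $H$ is not the base, then $H\plug D=Z$, so the wager has measurement $0$. If $H$ is the base, the result is $D_Y\plug P$. Since the $p_l$ are cells, its wager is empty when $P$ is the base and has measurement $0$ otherwise. Thus $q$ is a cell.
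\end{proof}

The case $k=0$ shows that every graph is the content of a cell. With a null weight, so is every project, up to $\equiv$.

\section{A Model of Unpolarised Linear Logic}\label{s:rules}

Let variables range over a set $\mathcal C$ of conducts of support $\N$. Interpret $\exists X\,A$ by the conduct generated by the union of the interpretations of $A$ as $X$ ranges over $\mathcal C$, and $\forall$ by duality. We call $\mathcal C$ a \emph{universe} if every formula is then interpreted in $\mathcal C$. The set of all conducts of support $\N$ is one example. We fix any universe. By induction on $A$, the interpretation of $A[B/X]$ is that of $A$ with $X$ denoting the interpretation of $B$.

Table~\ref{rules} defines the rules as operations on projects. Exchange is a renaming. In the absence of a null weight, pairing and promotion are applied to graphs only.

\begin{table}[ht]
\centering
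\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
Rule&Conclusion $h$&Equation\\\hline
axiom&link&$h[a,b]=\sca ab$\\
cut&$f\plug g$&$h[\gamma,\delta]=\sca{f(\gamma)}{g(\delta)}$\\\hline
$1$&$\one$&$h=\one$\\
$\otimes$&$\tau_\otimes\otimes f\otimes g$&$h(\gamma,\delta)=f(\gamma)\boxtimes g(\delta)$\\
$\oplus_i$&$\tau_\oplus\otimes S_i\otimes f$&$h(\gamma)=\inj_if(\gamma)$\\
$\exists$&$f$&$h(\gamma)=f(\gamma)$\\
promotion&$\tau_{\oc}\otimes(f^\flat)^\omega$&$h(\gamma)=\Box q$ with $|q|\equiv f(\gamma)$, for boxes $\gamma$\\\hline
$\bot$&$f$&$h[\gamma,\one]=f[\gamma]$\\
$\parr$&$f$&$h[\gamma,a\boxtimes b]=f[\gamma,a,b]$\\
$\with$&a pairing of $f_1,f_2$&$h[\gamma,\inj_ia]=f_i[\gamma,a]$\\
$\top$&$\varnothing$&none\\
$\forall$&$f$&$h[\gamma,a]=f[\gamma,a]$\\
weakening&$f\otimes\open()$&$h[\gamma,\Box p]=f[\gamma]$\\
dereliction&$\open(f)$&$h[\gamma,\Box p]=f[\gamma,|p|]$\\
contraction&$f^-$&$h[\gamma,\Box p]=f[\gamma,\Box p,\Box p]$
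\end{tabular}
\caption{The identity, positive and negative rules. The premises are $f,g$ or $f_1,f_2$. Vertices not mentioned are isolated.}\label{rules}
\end{table}

In dereliction, the active formula of $f$ occupies copy $0$ and its context stays in place. In contraction, $f^-$ is formed on the two contracted formulas, whose copies are then merged by $\N+\N\simeq\N$. The equation for $\with$ follows from the definition of a pairing. Those for the exponentials follow from \eqref{omega} and Lemmas~\ref{opening} and~\ref{promotion}. The others follow from Lemma~\ref{assoc}, since a tag executed with isolated vertices disappears.

\begin{theorem}\label{congruence}
Every rule of $\LL$ sends equivalent premises to equivalent conclusions. Moreover, for cells $p,q$ with contents in $\A$,
\[
\Box p\cong_{\oc\A}\Box q\quad\Longleftrightarrow\quad|p|\cong_\A|q|.
\]
\end{theorem}

\begin{proof}
We use Lemma~\ref{generators} throughout. The axiom and cut cases are the definition of $\A^\perp$. For a positive rule, apply the two conclusions to related tests for the context. In the case of promotion, take these to be generating pairs of boxes. By the table, the results form a generating pair of the principal formula.

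For a negative rule, test the principal formula on generators of its dual. The table then reduces the claim to the hypothesis on the premises. For $\top$ there is no generator to consider. For $\forall X$, a generating pair comes from some value of $X$, and we use the hypothesis at that value. The context is unaffected because $X$ is not free in it.

In the last statement, the implication from right to left holds by definition. For the converse, let $b\in\A^\perp$. By Lemma~\ref{opening}, $\open(b)$ with isolated tag vertices belongs to $(\oc\A)^\perp$, and testing with it gives $\sca{|p|}b\approx\sca{|q|}b$.
\end{proof}

\begin{theorem}\label{seely}
Assume that there is a null weight. Take the conducts of $\mathcal C$ as objects, the classes of $\vdash\A^\perp,\B$ as morphisms from $\A$ to $\B$, and execution as composition. This is a $*$-autonomous Seely category, in the sense of \cite{mellies}.
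\end{theorem}

\begin{proof}
Lemma~\ref{assoc} and Theorem~\ref{congruence} give a category, with links as identities. By Lemma~\ref{generators}, morphisms are equal as soon as they agree on generators. By the same lemma, a tensor product is generated by the $\boxtimes$-products of generators of its factors. The tensor product of morphisms and the structural isomorphisms are defined by the usual derivations. On generators they act componentwise, reassociate, permute or erase $\one$. Hence they are natural and coherent.

Negation is an involutive duality. The $\parr$ rule is a bijection on classes, whose inverse is execution with $\tau_\otimes$. So the morphisms $\A\otimes\B\to\mathbf C^\perp$ and $\A\to(\B\otimes\mathbf C)^\perp$ both correspond naturally to the classes of $\vdash\A^\perp,\B^\perp,\mathbf C^\perp$. This proves $*$-autonomy. Pairings exist, and a morphism into $\A\with\B$ is determined by the tests $\inj_ia$. Thus $\with$ is a product. Likewise $\top$ is terminal.

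Write $\oc a$ for the class of the boxes whose content is equivalent to $a$. By the table, the usual derivations give the functor $\oc$, dereliction, digging and the Seely maps the actions
\begin{gather*}
\oc a\mapsto\oc(f(a)),\qquad\oc a\mapsto a,\qquad\oc a\mapsto\oc\oc a,\\
\oc a\boxtimes\oc b\ \longleftrightarrow\ \oc(a,b),\qquad \one\ \longleftrightarrow\ \oc *,
\end{gather*}
where $*$ is the unique class of $\top$. Every remaining axiom is a diagram whose source is a tensor product of objects of the form $\oc\A$ or $\mathbf 1$. On generators, both of its sides give the same expression in boxes and pairs. For instance, both sides of the compatibility of digging with the Seely map send $\oc a\boxtimes\oc b$ to $\oc(\oc a,\oc b)$.
\end{proof}

\section{Interpretation of proofs}\label{s:proofs}

Apply Table~\ref{rules} along a proof $\pi$, with the pairing $F_1\with F_2$. The result $\Int\pi$ is a single graph. It does not depend on $R$, on $\mu$, on the pole or on the values of the variables. No null weight is needed in this section.

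\begin{theorem}[Soundness]\label{sound}
If $\pi$ proves $\vdash\Gamma$ in $\LL$, then $\Int\pi$ is a winning graph and belongs to the conduct $\vdash\Gamma$.
\end{theorem}

\begin{proof}
Membership follows from Theorem~\ref{congruence} by induction. To show that $\Int\pi$ is winning, we are free to change the parameters. Take the Boolean semiring, the pole $\{(1,1)\}$, and $\mu(W)=1$ exactly when $W$ is empty. Call a project \emph{live} if it has a slice with coefficient $1$ and empty wager, that is, if $\sca a\varnothing=1$. Call a conduct \emph{tame} if both it and its orthogonal contain $\varnothing$. The elements of a tame conduct are live.

If $\sca ab=1$, then $a$ and $b$ are live. So a non-empty relation between live projects generates a tame conduct: its orthogonal contains $\varnothing$ and has only live elements. Hence $\mathbf 1$ is tame, and tameness is preserved by negation, $\otimes$, $\oplus$ and quantification over tame conducts. It is also preserved by $\oc$, because every box is live and $\varnothing\with\varnothing$ is a cell with content $\varnothing$.

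Now let the variables range over tame conducts, and interpret the formula $0$ by $\mathbf 1$. In the proof of Theorem~\ref{congruence}, only the $\top$ case changes. It still holds, since $\varnothing[\gamma]=1$ for live $\gamma$. Therefore $\Int\pi[\gamma]=1$ whenever each $\gamma_i$ is $\varnothing$ or, for a $\wn$-formula, $\Box(\varnothing\with\varnothing)$. These tests are graphs, so the resulting wager is empty. In particular $\Int\pi$, and every graph $f^-$ formed in interpreting a proof, has empty wager.

The third kind of edge in $F_1\with F_2$ thus never occurs, and pairing preserves disjoint unions of transpositions. Union and renaming do so as well. So does execution, since the components of the union of two partial matchings are paths and cycles. The claim follows by induction on $\pi$.
\end{proof}

\begin{theorem}[Invariance]\label{invariance}
If $\pi'$ is obtained from $\pi$ by a step of cut-elimination, principal or commutative, at any position, then $\Int\pi\cong\Int{\pi'}$.
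\end{theorem}

\begin{proof}
By Theorem~\ref{congruence}, we may suppose that the cut is the last rule. Both graphs belong to the conduct of the conclusion, so by Lemma~\ref{generators} it suffices to compare them on one and the same list of generators.

The axiom step and the steps $1/\bot$ and $\otimes/\parr$ give equal graphs by Lemma~\ref{assoc}. So does $\oplus/\with$, by Lemma~\ref{switch}. So does $\exists/\forall$, because substituting a formula in a proof does not change its graph.

Consider the commutative steps. Apart from $\top$, $\with$ and promotion, the rule being crossed acts by execution and renaming on vertices disjoint from the cut. It commutes with the cut by Lemma~\ref{assoc}. For $\top$, all projects are equivalent in the conclusion. For $\with$, if $h$ is a pairing of $f_1,f_2$, then $h\plug g$ is a pairing of $f_1\plug g$ and $f_2\plug g$. It therefore agrees with the reduct on generators.

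There remain the cuts on the principal formula of a promotion $h$, with premise $f$. Let $\gamma$ be a list of generating boxes for its context, so that $h(\gamma)=\Box q$ with $|q|\equiv f(\gamma)$. Let $g$ be the premise of the opposite rule, and let $\delta$ be a list of generators for its remaining context. We compute both sides from Table~\ref{rules}.
\begin{itemize}
\item Against weakening, the redex and the reduct both give $g[\delta]$.
\item Against dereliction, they give $g[|q|,\delta]$ and $g[f(\gamma),\delta]$, which are equal.
\item Against contraction, both give $g[\Box q,\Box q,\delta]$. In the reduct, the contractions on the context pass $\gamma$ to each of the two copies of $h$.
\item Against a context formula of another promotion, with principal formula $\oc B$, the list $\delta$ consists of boxes. Applied to $\gamma,\delta$, each side gives a box whose content is $g(\Box q,\delta)$ up to $\equiv$. This content belongs to $\B$, so the two boxes are equivalent in $\oc\B$.\qedhere
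\end{itemize}
\end{proof}

The equivalence is not trivial. In Example~\ref{parameters}(a), let $0<m(w)<\infty$, and let $G_i$ be edgeless with a wager of $i$ copies of $w$. Then $G_1\with G_2$ is a test for $1\oplus1$. It gives the values $m(w)$ and $2m(w)$ on the two booleans.

\paragraph{Could one have equality?}
Not with single graphs. The obstruction is a form of the no-cloning phenomenon \cite{cloning}, and it already appears without exponentials.

\begin{proposition}\label{noexact}
Interpret multiplicative-additive proofs by graphs in any way such that axioms are links, cut is execution, $\otimes$ is disjoint union and $\parr$ leaves the graph unchanged. If cut-elimination preserves the graph, then any two proofs of the same sequent have the same graph.
\end{proposition}

\begin{proof}
Let $B=1\oplus1$, and let $G_1,G_2$ interpret the two booleans. Let $C$ interpret the proof of $\vdash B^\perp,B\otimes B$ that copies a boolean by case analysis. Write its support as $V_0+V_1+V_2$. Cut-elimination gives $C\plug G_i=G_i\otimes G_i$. The cut of this proof with the symmetry of $B\otimes B$ reduces to the proof itself, so $C$ is invariant under exchanging $V_1$ and $V_2$.

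Suppose that an edge of $C\plug G_i$ passes through $V_0$. Replace the first edge of this path by its image under the exchange. We obtain a path with the same target and with its source on the other side. One of the two paths joins $V_1$ and $V_2$, which is impossible in $G_i\otimes G_i$. The edges of $G_i\otimes G_i$ are thus the edges of $C$ within $V_1+V_2$, and they do not depend on $i$.

Execution can only enlarge a wager, and boolean negation exchanges $G_1$ and $G_2$. So their wagers agree too, and $G_1=G_2$. Finally, two proofs of $\vdash\Gamma$ combine into a proof of $\vdash\Gamma,\bot\with\bot$, from which they are recovered by cuts with the two booleans.
\end{proof}

\section{Quantitative aspects: computing the quotient}\label{s:quant}

The semiring, the measurement and the pole remain arbitrary. We assume that $\Omega$ has a null weight $z$, adjoining one if necessary.

\subsection{The Static Model}

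We use an untyped web, in the style of \cite{cpt}. The countable set $U$ of \emph{points} is defined inductively. The positive points are $1$, $x\otimes y$, $\inj_ix$ and the finite multisets $[x_1,\dots,x_k]$, where $x,y,x_l$ are points. Each positive point $x$ has a negative counterpart $x^*$, and $x^{**}=x$. The \emph{kind} of a positive point is respectively $1,\otimes,\oplus$ or $\oc$. The kind of $x^*$ is the dual connective.

For $u,v\in R^U$, put $u\cdot v=\sum_xu_xv_{x^*}$. Define vectors by
\[
\one_1=1,\quad(u\boxtimes v)_{x\otimes y}=u_xv_y,\quad
(\inj_iu)_{\inj_ix}=u_x,\quad (u^{\oc})_{[x_1,\dots,x_k]}=u_{x_1}\cdots u_{x_k},
\]
all other coordinates being zero. \emph{Static conducts} and their connectives are defined like conducts, with vectors for projects and $u\cdot v$ for $\sca ab$. The exponential is generated by the pairs $(u^{\oc},v^{\oc})$ with $u\cong v$, and the quantifiers range over all static conducts. We write $\sem A$ for the interpretation of a formula. Lemma~\ref{generators} holds for matrices in $R^{U^n}$, with the same proof.

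A proof $\pi$ of a sequent with $n$ formulas is interpreted by a matrix $\sem\pi\in R^{U^n}$. To define it, read the equations of Table~\ref{rules} as identities of formal power series in the coordinates of the tests, with $u^{\oc}$ in place of a box of content $u$. Set the coefficients left undetermined to zero. These are the clauses of the weighted relational model \cite{lmmp}, with the quantifier rules erased. No graph is involved in them.

\subsection{Coordinates for Projects}

We now choose tags, one for each of the eight kinds. For each unordered pair $\{\kappa,\lambda\}$ of kinds that are not dual to each other, including $\kappa=\lambda$, put two vertices in $T$. The tag $\tau_\kappa$ transposes the two vertices of each pair containing $\kappa$, with weight $z$. Dual tags have no circuit between them, and any other two tags have a circuit of weight $z$. Thus $\sca{\tau_\kappa}{\tau_\lambda}$ is $1$ for dual kinds and $0$ otherwise.

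Let $N$ be the cell $Z\with\varnothing$. For every project $a$, the sum $N+a^{(1)}$ is a cell with base $N$ and content $a$ up to $\equiv$. Define projects $e_x$ by induction on $x\in U$:
\begin{align*}
e_1&=\one,&e_{1^*}&=\tau_\bot\otimes\varnothing,\\
e_{x\otimes y}&=e_x\boxtimes e_y,&e_{(x\otimes y)^*}&=\tau_{\parr}\otimes e_{x^*}\otimes e_{y^*},\\
e_{\inj_ix}&=\inj_ie_x,&e_{(\inj_ix)^*}&=\tau_{\with}\otimes e_{x^*}^{(i)},\\
e_M&=\tau_{\oc}\otimes\sum_s\bigotimes_{n\in\N}t_{s,n},&
e_{M^*}&=\tau_{\wn}\otimes\open(e_{x_0^*},\dots,e_{x_{k-1}^*}).
\end{align*}
Here $x_0,\dots,x_{k-1}$ is a fixed enumeration of the multiset $M$. The index $s$ ranges over the finite partial functions from $\N$ to $U$ whose multiset of values is $M$. We put $t_{s,n}=e_{s(n)}^{(1)}$ when $s(n)$ is defined, and $t_{s,n}=N$ otherwise. Thus $e_M$ tries every placement of $M$ in the copies, whereas $e_{M^*}$ tests a single one.

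Define maps between vectors and projects by
\[
Eu=\sum_xu_xe_x,\qquad(ca)_x=\sca a{e_{x^*}}.
\]
They satisfy
\begin{equation}\label{Ec}
\sca{Eu}a=u\cdot ca.
\end{equation}

\begin{lemma}\label{coordinates}
We have $cEu=u$. The map $c$, and the map $E$ up to $\equiv$, commute with $\one$, $\boxtimes$ and $\inj_i$. Moreover
\[
E(u^{\oc})\equiv\Box\big(N+(Eu)^{(1)}\big),\qquad c(\Box p)=(c|p|)^{\oc}\quad\text{for every cell $p$.}
\]
\end{lemma}

\begin{proof}
We show by induction that $\sca{e_x}{e_{y^*}}$ is $1$ if $x=y$ and $0$ otherwise. The tags give $0$ unless $x$ and $y$ have the same kind, which by symmetry we may take to be positive. The kinds $1$, $\otimes$ and $\oplus$ follow from \eqref{adj} and Lemma~\ref{switch}. For multisets, $N\plug D$ has empty wager, and
\[
\sca N{O\otimes b}=0,\qquad\sca{a^{(1)}}D=0,\qquad\sca{a^{(1)}}{O\otimes b}=\sca ab.
\]
So the summand $s$ of $e_{M'}$ gives $1$ against $e_{M^*}$ if $s$ has domain $\{0,\dots,k-1\}$ and $s(n)=x_n$ on it, and gives $0$ otherwise. There is exactly one such summand if $M'=M$, and none if not. Hence $cEu=u$.

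The identities for $E$ follow by expanding the sums. For $u^{\oc}$, group the slices of the box according to the multiset of points chosen in the copies that do not use the base. In the identities for $c$, the tags make the coordinates of the wrong kind vanish. The other coordinates are given by \eqref{adj} and Lemmas~\ref{switch} and~\ref{opening}.
\end{proof}

\subsection{The Collapse}

\begin{definition}
A conduct $\A$ \emph{realises} a static conduct $\mathbf S$ if
\begin{enumerate}
\item[(i)] $u\cong_{\mathbf S}u'$ implies $Eu\cong_\A Eu'$;
\item[(ii)] $a\cong_\A a'$ implies $ca\cong_{\mathbf S}ca'$ and $Eca\cong_\A a'$.
\end{enumerate}
A conduct is \emph{regular} if it realises some static conduct.
\end{definition}

In this situation $c$ and $E$ induce inverse bijections between the classes of $\A$ and those of $\mathbf S$. By \eqref{Ec}, we also have
\begin{equation}\label{pairing}
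\sca ab\approx\sca{Eca}b=ca\cdot cb\qquad(a\in\A,\ b\in\A^\perp).
\end{equation}

\begin{lemma}\label{transfer}
Let $\mathcal E$ generate $\A$ and let $\mathcal G$ generate $\mathbf S$. Suppose that (i) holds for the pairs in $\mathcal G$, and (ii) for the pairs in $\mathcal E$. Then $\A^\perp$ realises $\mathbf S^\perp$, and $\A$ realises $\mathbf S$.
\end{lemma}

\begin{proof}
Take $(a,a')\in\mathcal E$, $(u,u')\in\mathcal G$, $(v,v')\in\mathbf S^\perp$ and $(b,b')\in\A^\perp$. By \eqref{Ec} and the hypotheses,
\begin{align*}
\sca a{Ev}&=ca\cdot v\approx ca'\cdot v'=\sca{a'}{Ev'},\\
u\cdot cb&=\sca{Eu}b\approx\sca{Eu'}{b'}=u'\cdot cb',\\
\sca a{Ecb}&=\sca{Eca}b\approx\sca{a'}{b'}.
\end{align*}
These lines say that $Ev\cong Ev'$, $cb\cong cb'$ and $Ecb\cong b'$. So $\A^\perp$ realises $\mathbf S^\perp$. Now apply the same argument to $\A^\perp$ and $\mathbf S^\perp$, each generated by itself.
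\end{proof}

In particular, every static conduct $\mathbf S$ is realised by the conduct generated by the pairs $(Eu,Eu')$ with $u\cong_{\mathbf S}u'$.

\begin{theorem}[Collapse]\label{collapse}
The regular conducts form a universe. Interpret $\LL$ in it, and give each free variable a regular conduct and the static conduct that it realises. Then the conduct of every formula $A$ realises $\sem A$, so that $c$ is a bijection between their classes. For every proof $\pi$ of $A$, we have $c\Int\pi\cong\sem\pi$. Consequently, for proofs $\pi,\pi'$ of $A$,
\[
\Int\pi\cong\Int{\pi'}\quad\Longleftrightarrow\quad\sem\pi\cong\sem{\pi'}.
\]
\end{theorem}

\begin{proof}
\emph{Formulas.} We argue by induction, using Lemma~\ref{transfer}, which also settles negation. There is nothing to check for $0$. For $1$, $\otimes$ and $\oplus$, the maps $E$ and $c$ commute with the constructors, so (i) and (ii) on generators follow from the induction hypothesis.

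Consider $\oc A$. If $u\cong u'$ in $\sem A$, then $E(u^{\oc})$ and $E(u'^{\oc})$ are, up to $\equiv$, boxes with equivalent contents $Eu$ and $Eu'$. This is (i). Let $(\Box p,\Box q)$ be a generating pair of $\oc\A$. Its image under $c$ is $((c|p|)^{\oc},(c|q|)^{\oc})$, a generating pair of $\sem{\oc A}$. Up to $\equiv$, the project $Ec\Box p$ is a box with content $Ec|p|\cong|q|$, so it is equivalent to $\Box q$. This is (ii).

For $\exists X\,A$, a generating pair on either side comes from some value of $X$. Every regular conduct realises a static one, and every static conduct is realised. So the induction hypothesis applies at that value. All formulas are thus interpreted by regular conducts, which therefore form a universe.

\emph{Proofs.} We show by induction on a proof $\pi$ of $\vdash\Gamma$ that, for all values of the variables,
\begin{equation}\label{claim}
\Int\pi[E\gamma]\approx\sem\pi[\gamma']\qquad\text{for all static tests }\gamma\cong\gamma'.
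\end{equation}
The left side is the multilinear form of a matrix, and \eqref{claim} says that this matrix is equivalent to $\sem\pi$. By the static Lemma~\ref{generators}, we may restrict to generators. We may also leave one formula untested, and prove $c(\Int\pi(E\gamma))\cong\sem\pi(\gamma')$ instead.

For a negative rule, $E$ sends the static generators of the dual of the principal formula to the corresponding generators for graphs. The equations of Table~\ref{rules}, applied on both sides, reduce \eqref{claim} to the induction hypothesis.

For a positive rule, leave the principal formula untested and use the commutation of $c$ with its constructor. In the case of a promotion with premise $\rho$, take $\gamma$ and $\gamma'$ to consist of vectors of the form $u^{\oc}$. Then $E\gamma$ consists of boxes up to $\equiv$, and Lemmas~\ref{promotion} and~\ref{coordinates} give
\[
c(\Int\pi(E\gamma))=\big(c(\Int\rho(E\gamma))\big)^{\oc}\cong\big(\sem\rho(\gamma')\big)^{\oc}=\sem\pi(\gamma').
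\]

For the axiom, use $\sca{Eu}{Ev}=u\cdot v$. Finally, consider a cut on $A$ between $\rho$ and $\nu$. By (i) and Theorem~\ref{sound}, we have $a=\Int\rho(E\gamma)\in\A$ and $b=\Int\nu(E\delta)\in\A^\perp$. By \eqref{pairing} and the induction hypothesis,
\[
\sca ab\approx ca\cdot cb\approx\sem\rho(\gamma')\cdot\sem\nu(\delta').
\]
This proves \eqref{claim}. For a sequent with one formula, it reads $c\Int\pi\cong\sem\pi$.
\end{proof}

\subsection{Probabilistic Coherence Spaces and Weighted Relations}

We recall the definition from \cite{de}. For a countable set $I$ and $P\subseteq[0,\infty]^I$, let $P^\perp$ consist of the vectors whose scalar product with every element of $P$ is at most $1$. A probabilistic coherence space is a pair $(I,P)$ such that $P=P^{\perp\perp}$ and both $P$ and $P^\perp$ contain a positive multiple of each unit vector. The spaces $1$, $A\otimes B$, $A\oplus B$ and $\oc A$ are the biorthogonals of the sets of vectors $\one$, $u\boxtimes v$, $\inj_iu$ and $u^{\oc}$ respectively.

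In a weighted relational model, distinct power series may define the same function. To separate them we let the tests use parameters. Given a complete commutative semiring $R_0$, let $\widehat R_0$ consist of the formal power series over $R_0$, in an uncountable set of indeterminates, that have countably many non-zero coefficients. It is a complete commutative semiring containing $R_0$.

\begin{corollary}\label{pcoh}
Consider either of the following situations.
\begin{enumerate}
\item The parameters are those of Example~\ref{parameters}(b), and each variable denotes a probabilistic coherence space.
\item The parameters are those of Example~\ref{parameters}(c) with $R=\widehat R_0$, and each variable denotes a countable set $I$, with $P=R^I$.
\end{enumerate}
The variables can be interpreted by regular conducts so that, for every propositional formula $A$, taking coordinates is a bijection from the classes of $\A$ onto the set $P_A$ of vectors of its usual interpretation. This bijection sends $\Int\pi$ to the usual interpretation of $\pi$. Two proofs are therefore observationally equivalent if and only if they are equal in probabilistic coherence spaces, in the first case, or in the $R_0$-weighted relational model, in the second.
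\end{corollary}

\begin{proof}
Embed the index set of each variable in $U$. The usual index set $I_A$ of each propositional formula is then a subset of $U$, with $I_{A^\perp}=I_A^*$. Interpret a variable $X$ by the conduct generated by the pairs $(Eu,Eu)$ with $u\in P_X$. It is regular by Lemma~\ref{transfer}.

At the formula $A$, restrict $E$ to $R^{I_A}$, and keep only the coordinates of $c$ in $I_A$. These maps still satisfy \eqref{Ec} and Lemma~\ref{coordinates}. Nothing else about them was used in the proofs of Lemma~\ref{transfer} and Theorem~\ref{collapse}. The conclusions of the theorem thus hold for static conducts formed on $R^{I_A}$, and for the usual typed interpretation of proofs.

It remains to show, by induction, that the static conduct of $A$ is equality on $P_A$. This property passes to orthogonals, since $P_A$ contains an invertible multiple of each unit vector. For a positive connective, the generating relation is equality on the set $G$ of generating vectors. So it suffices to show that two elements of $P_{A^\perp}$ that agree on $G$ are equal. For $0$, $1$, $\otimes$ and $\oplus$, the set $G$ again contains an invertible multiple of each unit vector.

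For $A=\oc B$, we must recover the coefficients of a power series from its values on $P_B$. In the first case, $P_B$ is convex and downward closed. For each finite $J\subseteq I_B$ it therefore contains a cube $[0,\eta]^J$ with $\eta>0$. The series converges there, and its values determine the coefficients of the monomials in $J$. In the second case, the coefficients of two given series involve only countably many indeterminates. Evaluating both at a vector of distinct fresh indeterminates recovers these coefficients. Finally, the matrix of a proof is the same over $R_0$ and over $\widehat R_0$.
\end{proof}

Applied to $A\multimap B$, the corollary identifies morphisms with matrices. By \eqref{pairing}, it identifies execution with matrix product. So the category of probabilistic coherence spaces is equivalent to a full subcategory of the category of Theorem~\ref{seely}, closed under all propositional connectives.

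There is also a syntactic consequence. De Carvalho proved that two typed multiplicative-exponential proof nets with atomic axioms have the same relational interpretation, with variables denoting infinite sets, exactly when they are equivalent under cut-elimination \cite{carvalho}. Taking $R_0$ to be the Boolean semiring and interpreting the variables by countably infinite sets, observational equivalence on that fragment is exactly the cut-elimination equivalence of his proof nets.

\section{Conclusion}

Suspending the cycles of a graph behind a switch gives both true products and exponentials whose unused copies have no cost. This removes the polarity constraints of \cite{full} and makes all of cut-elimination sound for observational equivalence. The quotient can then be computed, and it gives an exact form to the view of interaction graphs as a dynamic version of weighted relations.

Soundness and invariance hold in every universe, whereas Theorem~\ref{collapse} lets the quantifiers range over regular conducts. We do not know whether quantifying over all conducts changes the equivalence between second-order proofs.

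\begin{thebibliography}{99}
\small
\bibitem{cloning} S. Abramsky. No-cloning in categorical quantum mechanics. In \emph{Semantic Techniques in Quantum Computation}, Cambridge University Press, 2010.
\bibitem{ajm} S. Abramsky, R. Jagadeesan, P. Malacaria. Full abstraction for PCF. \emph{Inf. Comput.} 163, 2000.
\bibitem{bder} P. Baillot, V. Danos, T. Ehrhard, L. Regnier. Believe it or not, AJM's games model is a model of classical linear logic. \emph{LICS}, 1997.
\bibitem{timeless} P. Baillot, V. Danos, T. Ehrhard, L. Regnier. Timeless games. \emph{CSL}, 1997.
\bibitem{carvalho} D. de Carvalho. Taylor expansion in linear logic is invertible. \emph{Log. Methods Comput. Sci.} 14(4), 2018.
\bibitem{cpt} D. de Carvalho, M. Pagani, L. Tortora de Falco. A semantic measure of the execution time in linear logic. \emph{Theor. Comput. Sci.} 412, 2011.
\bibitem{cp} P. Clairambault, H. Paquet. The quantitative collapse of concurrent games with symmetry. Preprint, 2021.
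\bibitem{de} V. Danos, T. Ehrhard. Probabilistic coherence spaces as a model of higher-order probabilistic computation. \emph{Inf. Comput.} 209, 2011.
\bibitem{goi1} J.-Y. Girard. Geometry of interaction I: interpretation of System F. In \emph{Logic Colloquium '88}, 1989.
\bibitem{goi3} J.-Y. Girard. Geometry of interaction III: accommodating the additives. In \emph{Advances in Linear Logic}, 1995.
\bibitem{locus} J.-Y. Girard. Locus solum. \emph{Math. Struct. Comput. Sci.} 11, 2001.
\bibitem{hoshino} N. Hoshino. Linear realizability. \emph{CSL}, 2007.
\bibitem{hs} M. Hyland, A. Schalk. Glueing and orthogonality for models of linear logic. \emph{Theor. Comput. Sci.} 294, 2003.
\bibitem{lmmp} J. Laird, G. Manzonetto, G. McCusker, M. Pagani. Weighted relational models of typed lambda-calculi. \emph{LICS}, 2013.
\bibitem{laurent} O. Laurent. A token machine for full geometry of interaction. \emph{TLCA}, 2001.
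\bibitem{lps} A. Lucquin, L. Pellissier, T. Seiller. Linear realisability and implicative algebras. arXiv:2602.06576, 2026.
\bibitem{mellies} P.-A. Melli\`es. Categorical semantics of linear logic. \emph{Panoramas et Synth\`eses} 27, 2009.
\bibitem{mtt} P.-A. Melli\`es, N. Tabareau, C. Tasson. An explicit formula for the free exponential modality of linear logic. \emph{ICALP}, 2009.
\bibitem{additives} T. Seiller. Interaction graphs: additives. \emph{Ann. Pure Appl. Logic} 167, 2016.
\bibitem{full} T. Seiller. Interaction graphs: full linear logic. \emph{LICS}, 2016. arXiv:1504.04152.
\bibitem{fock} T. Seiller. From dynamic to static semantics, quantitatively. arXiv:1604.05047, 2016.
\bibitem{graphings} T. Seiller. Interaction graphs: graphings. \emph{Ann. Pure Appl. Logic} 168, 2017.
\bibitem{exponentials} T. Seiller. Interaction graphs: exponentials. \emph{Log. Methods Comput. Sci.} 15(3), 2019.
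\bibitem{zeta} T. Seiller. Zeta functions and the (linear) logic of Markov processes. \emph{Log. Methods Comput. Sci.} 20(3), 2024.
\end{thebibliography}

\end{document}
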